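\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short proof of the sub-Gaussian upper bounds for Trudinger's equation on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of S\"urig's sub-Gaussian upper bounds for weak subsolutions of
\[
\partial_t u=\Delta_p\big(u^{1/(p-1)}\big),\qquad p>1,
\]
on complete Riemannian manifolds. One Moser iteration, with one fixed cut-off function in one ball, gives both the decay in time and the decay in space. No Davies--Gaffney inequality, volume doubling or covering argument is needed.
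\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is \emph{Trudinger's equation} \cite{Tru}
\begin{equation}\label{eq}
\partial_t u=\Delta_p\big(u^{1/(p-1)}\big)
\end{equation}
for a non-negative function $u(x,t)$. Here $p>1$ and $\Delta_pv=\operatorname{div}(|\nabla v|^{p-2}\nabla v)$. For $p=2$ this is the heat equation. For general $p$, the role of the heat kernel of $\mathbb R^n$ is taken by Barenblatt's solution \cite{Bar}
\begin{equation}\label{baren}
t^{-n/p}\exp\left(-\zeta\Big(\frac{|x|}{t^{1/p}}\Big)^{\frac p{p-1}}\right),\qquad \zeta=(p-1)^2p^{-\frac p{p-1}}.
\end{equation}

Throughout, $M$ is a connected, geodesically complete Riemannian manifold with measure $\mu$, distance $d$ and open balls $B(x,r)$. S\"urig \cite{Sur} showed that upper bounds of the shape (\ref{baren}) hold on large classes of manifolds. Our purpose is to give a simpler proof of his two theorems. The first reads as follows (cf.\ \textbf{Theorem \ref{thmFK}}; the definitions are in Subsections \ref{secdef} and \ref{secFK}).

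\begin{theorem}[\cite{Sur}]\label{main1}
Suppose that a relative Faber--Krahn inequality holds on $M$. Let $u$ be a bounded non-negative subsolution of \eqref{eq} in $M\times[0,\infty)$, and put $u_0=u(\cdot,0)$, $A=\supp u_0$. For every $x\in M$ and $t>0$,
\[
\|u(\cdot,t)\|_{L^\infty(B(x,\frac12t^{1/p}))}\le
\frac{C\|u_0\|_{L^1(M)}}{\mu(B(x,t^{1/p}))}
\exp\left(-c\Big(\frac{d(x,A)}{t^{1/p}}\Big)^{\frac p{p-1}}\right).
\]
Here $c>0$ depends only on $p$, and $C$ only on $p$ and the Faber--Krahn constants.
\end{theorem}

For the heat kernel, such a bound is due to Li and Yau \cite{LY} under non-negative Ricci curvature, and to Grigor'yan \cite{Gri} under the relative Faber--Krahn inequality.

The second theorem has a different geometric hypothesis (cf.\ \textbf{Theorem \ref{thmSob}}).

\begin{theorem}[\cite{Sur}]\label{main2}
Suppose that a uniform Sobolev inequality holds on $M$, and let $n=\dim M$. With $u$, $u_0$, $A$ as above, for every $x\in M$ and $t\ge1$ (every $t>0$ if $n>p$),
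\[
\|u(\cdot,t)\|_{L^\infty(B(x,\frac12t^{1/p}))}\le
\frac{C\|u_0\|_{L^1(M)}}{t^{n/p}}
\exp\left(-c\Big(\frac{d(x,A)}{t^{1/p}}\Big)^{\frac p{p-1}}\right).
\]
Here $c>0$ depends only on $p$, and $C$ only on $p$ and the Sobolev constant and exponent.
\end{theorem}

The proof in \cite{Sur} contains three iterations. A Moser iteration over shrinking cylinders gives an $L^\lambda$ mean value inequality for large $\lambda$. A second iteration lowers $\lambda$ to $1$. A third, based on an integral maximum principle and a Davies--Gaffney inequality, turns a bound for $\int u^\lambda$ near $A$ into a bound far from $A$. The bound near $A$ is obtained from volume doubling and a covering for Theorem \ref{main1}, and from a Nash inequality for Theorem \ref{main2}. We know of no other proof of Theorem \ref{main1} for $p\neq2$. The recent paper \cite{Sur26}, which establishes a converse, quotes it from \cite{Sur}.

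We keep only the Moser iteration, and we run it in a fixed cylinder. It yields the following estimate on an arbitrary complete manifold (cf.\ Lemma \ref{oneball}). Both theorems follow by inserting the value of $F$.

\begin{lemma}\label{mainlem}
Let $u$, $u_0$, $A$ be as above, and let $r=\max(t^{1/p},d(x,A))$. If the ball $B(x,r)$ satisfies the Faber--Krahn inequality \eqref{FK} with constants $F$ and $\nu$, then
\[
\|u(\cdot,t)\|_{L^\infty(B(x,r/2))}\le C\Big(\frac Ft\Big)^{1/\nu}\|u_0\|_{L^1(M)}
\exp\left(-c\Big(\frac{r}{t^{1/p}}\Big)^{\frac p{p-1}}\right),
\]
where $c=c(p)>0$ and $C=C(p,\nu)$.
\end{lemma}

The idea is to iterate on the function
\[
w=u\,\eta^Ne^{-\Lambda t},
\]
where $\eta$ is a cut-off function of a ball of radius $r$ in which $u_0$ vanishes, and $N$ is large. If $\Lambda$ is a suitable multiple of $(N/r)^p$, then in the first step of the iteration the damping $e^{-\Lambda t}$ cancels the cut-off error wherever $\eta\ge1/e$. So $\sup w$ is controlled by an integral over $\{\eta<1/e\}$ alone, and there $w\le e^{-N}u$. Up to a polynomial factor, this gains $\exp(C(N/r)^pt-N)$. When $N$ is a small multiple of $(r/t^{1/p})^{p/(p-1)}$, this gain is the sub-Gaussian factor.

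The ingredients are classical. The iteration is Moser's \cite{Mos}, adapted to (\ref{eq}) by Trudinger \cite{Tru}. Weighting the solution and optimizing a parameter of the weight is the method of Davies \cite{Dav}, which Fabes and Stroock \cite{FS} combined with an iteration of norms for linear equations. Absorbing a supremum weighted by a power of a cut-off function is a standard device; see the proof of \cite[Theorem 9.20]{GT}. Mean value inequalities in a ball where $u_0$ vanishes were used for $\partial_tu=\Delta_pu^q$ in \cite{GS} when $q(p-1)>1$ and in \cite{GSS} when $q(p-1)<1$. Our contribution is the observation that, for (\ref{eq}), the single weight $\eta^Ne^{-\Lambda t}$ localizes the iteration, lowers the exponent to $1$ and produces the decay in space.

The paper is arranged as follows. In Section \ref{secweak} we derive a Caccioppoli inequality and a bound for the mass from the definition of a subsolution. In Section \ref{secmv} we carry out the iteration. In Section \ref{secgauss} we choose $\eta$ and $N$ and deduce the theorems. Lemmas \ref{chain}--\ref{mass} and \ref{moser} are known; we prove them so that the argument rests only on basic facts about Sobolev spaces.

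From now on $p'=p/(p-1)$. The positive constants $c$, $c_1$, $c_2$, $C_p$, $K$ depend only on $p$, while $C$ depends only on $p$ and $\nu$. The values of $c$, $C_p$, $C$ may vary from line to line.

\section{Weak subsolutions}\label{secweak}

\subsection{Definition and a chain rule}\label{secdef}

We suppress $d\mu$ and $dt$ in integrals and write $u(t)$ for $u(\cdot,t)$. For $u\ge0$ put
\[
v=u^{1/(p-1)},\qquad X=|\nabla v|^{p-2}\nabla v.
\]
The notion of subsolution is that of \cite{Sur}.

\begin{definition}
Let $I=[0,\infty)$. A function $u\ge0$ is a \emph{(weak) subsolution} of (\ref{eq}) in $M\times I$ if $u\in C(I;L^1(M))$, $v\in L^p_{loc}(I;W^{1,p}(M))$ and
\begin{equation}\label{weak}
\Big[\int_Mu\varphi\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_M\big(\langle X,\nabla\varphi\rangle-u\,\partial_t\varphi\big)\le0
\end{equation}
whenever $0\le t_1<t_2$ and $0\le\varphi\in W^{1,\infty}_{loc}(I;L^\infty(M))\cap L^p_{loc}(I;W_0^{1,p}(M))$.
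\end{definition}

In the rest of the paper $u$ is a bounded non-negative subsolution in $M\times[0,\infty)$, $u_0=u(0)$ and $A=\supp u_0$. The first lemma allows us to test with functions of $u$. Its proof is the convexity argument of Alt and Luckhaus \cite{AL}.

\begin{lemma}\label{chain}
Let $g$ be a non-decreasing, locally Lipschitz function on $[0,\infty)$ with $g(0)=0$, and put $G(s)=\int_0^sg(\xi^{1/(p-1)})\,d\xi$. If $\psi\ge0$ is a compactly supported Lipschitz function on $M\times[0,\tau]$, then
\begin{equation}\label{chainineq}
\Big[\int_MG(u)\psi\Big]_0^\tau+\int_0^\tau\!\!\int_M\langle X,\nabla(g(v)\psi)\rangle\le\int_0^\tau\!\!\int_MG(u)\,\partial_t\psi .
\end{equation}
\end{lemma}

\begin{proof}
For $t<0$ set $u(t)=u_0$ and $X(t)=0$. Let $0<h<\tau$ and $X_h(t)=\frac1h\int_{t-h}^tX(s)\,ds$. Since $G$ is convex,
\[
G(u(t))-G(u(t-h))\le\big(u(t)-u(t-h)\big)\,g(v(t)).
\]
For almost every fixed $t\in(0,\tau)$, the function $g(v(t))\psi(t)$ is a time-independent test function for (\ref{weak}) on the interval $[(t-h)_+,t]$. Hence
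\[
\int_M\frac{G(u(t))-G(u(t-h))}h\,\psi(t)+\int_M\big\langle X_h(t),\nabla\big(g(v(t))\psi(t)\big)\big\rangle\le0 .
\]
Integrate over $t\in(0,\tau)$. The first term becomes
\[
\frac1h\int_{\tau-h}^\tau\!\int_MG(u)\psi-\frac1h\int_0^h\!\!\int_MG(u_0)\psi-\int_0^{\tau-h}\!\!\!\int_MG(u(t))\frac{\psi(t+h)-\psi(t)}h .
\]
Now let $h\to0$. We obtain (\ref{chainineq}) because $G(u)\in C([0,\tau];L^1(M))$, $X_h\to X$ in $L^{p'}(M\times(0,\tau))$, and $\nabla(g(v)\psi)\in L^p(M\times(0,\tau))$.
\end{proof}

\subsection{Caccioppoli inequality and the mass bound}

Two choices of $g$ give everything that we need from the equation (compare \cite{GS} and \cite[Section 2]{Sur}).

\begin{lemma}\label{cacc}
Let $\lambda\ge p'$, and let $\phi\ge0$ be a compactly supported Lipschitz function on $M\times[0,T]$ with $\phi(0)u_0=0$. Then $f=u^{\lambda/p}\phi$ satisfies, for all $\tau\in(0,T]$,
\begin{equation}\label{caccineq}
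\int_Mf^p(\tau)+c_1\lambda^{2-p}\int_0^\tau\!\!\int_M|\nabla f|^p\le
\int_0^\tau\!\!\int_M\big(\partial_t(\phi^p)+c_2\lambda^{2-p}|\nabla\phi|^p\big)u^\lambda ,
\end{equation}
where $c_1>0$ and $c_2\ge1$ depend only on $p$.
\end{lemma}

\begin{proof}
Put $\alpha=\lambda/p'\ge1$ and
\[
\beta=(\lambda-1)(p-1)=\alpha+(\alpha-1)(p-1)\ge\alpha .
\]
We apply Lemma \ref{chain} with $g(s)=\lambda s^\beta$, $G(s)=s^\lambda$ and $\psi=\phi^p$. As $v$ is bounded, $f=v^\alpha\phi$ belongs to $W^{1,p}(M)$ for almost every $t$. Moreover $|\nabla f|\le a+b$, where $a=\alpha v^{\alpha-1}|\nabla v|\phi$ and $b=v^\alpha|\nabla\phi|$. We have
\begin{align*}
\langle X,\nabla(v^\beta\phi^p)\rangle
&\ge\beta v^{\beta-1}|\nabla v|^p\phi^p-p\,v^\beta|\nabla v|^{p-1}\phi^{p-1}|\nabla\phi|\\
&\ge\alpha^{1-p}\big(a^p-p\,a^{p-1}b\big)\\
&\ge\alpha^{1-p}\big(2^{-p}|\nabla f|^p-C_pb^p\big).
\end{align*}
The last step uses $pa^{p-1}b\le\frac12a^p+C_pb^p$ and $|\nabla f|^p\le2^{p-1}(a^p+b^p)$. Since $b^p=u^\lambda|\nabla\phi|^p$ and $\lambda\alpha^{1-p}=(p')^{p-1}\lambda^{2-p}$, inequality (\ref{chainineq}) gives (\ref{caccineq}).
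\end{proof}

\begin{lemma}\label{mass}
For all $\tau>0$ we have $\|u(\tau)\|_{L^1(M)}\le\|u_0\|_{L^1(M)}$.
\end{lemma}

\begin{proof}
Fix $o\in M$. In Lemma \ref{chain} take $g(s)=\min(s/\delta,1)$ and $\psi=(1-d(o,\cdot)/R)_+$, which has compact support by completeness. Since $g'\ge0$, $g(s)\le s/\delta$ and $G(s)\le s$,
\[
\int_MG(u(\tau))\psi\le\int_Mu_0+\frac1{\delta R}\int_0^\tau\!\!\int_M|X|\,v .
\]
The last integral is finite by H\"older's inequality. Let $R\to\infty$, so that $\psi\uparrow1$, and then $\delta\to0$, so that $G(s)\uparrow s$.
\end{proof}

In particular, $u_0=0$ forces $u=0$, so we may assume that $A\ne\emptyset$.

\section{A weighted mean value inequality}\label{secmv}

\subsection{Faber--Krahn and Sobolev inequalities}\label{secFK}

A ball $B$ satisfies the \emph{Faber--Krahn inequality} with constants $F,\nu>0$ if
\begin{equation}\label{FK}
\int_Bf^p\le F\,\mu(\{f>0\})^\nu\int_B|\nabla f|^p\qquad\text{for all }0\le f\in W_0^{1,p}(B).
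\end{equation}
The \emph{relative Faber--Krahn inequality} on $M$ means that, for some $\iota,\nu>0$, every ball $B=B(x,r)$ satisfies (\ref{FK}) with
\begin{equation}\label{relFK}
F=\frac{r^p}{(\iota\,\mu(B))^\nu}.
\end{equation}
The \emph{uniform Sobolev inequality} on $M$ means that, for some $S>0$ and all balls $B$,
\begin{equation}\label{Sob}
\Big(\int_Bf^{p\kappa}\Big)^{1/\kappa}\le S\int_B|\nabla f|^p\qquad\text{for all }0\le f\in W_0^{1,p}(B).
\end{equation}
Here $\kappa=n/(n-p)$ if $n>p$, and $\kappa$ is some number greater than $1$ if $n\le p$.

By H\"older's inequality, (\ref{Sob}) in a ball implies (\ref{FK}) in that ball with $F=S$ and $\nu=1-1/\kappa$. In \cite{Sur} the constant $\iota$ is defined through the Sobolev constants of balls. That form of the hypothesis therefore implies the one above.

The next lemma is proved by the truncation method of \cite{BCLS}.

\begin{lemma}\label{moser}
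If $B$ satisfies \eqref{FK}, then for all $0\le f\in W_0^{1,p}(B)$,
\[
\int_Bf^{p(1+\nu)}\le CF\Big(\int_Bf^p\Big)^\nu\int_B|\nabla f|^p .
\]
\end{lemma}

\begin{proof}
For $s>0$ apply (\ref{FK}) to $\min((f-s)_+,s)$. Since $\mu(\{f>s\})\le s^{-p}\int_Bf^p$, we get
\[
s^{p(1+\nu)}\mu(\{f>2s\})\le F\Big(\int_Bf^p\Big)^\nu\int_{\{s<f<2s\}}|\nabla f|^p .
\]
Integrate over $(0,\infty)$ against $ds/s$. The left side gives $\frac1{p(1+\nu)}\int_B(f/2)^{p(1+\nu)}$, and the last integral on the right gives $\ln2\int_B|\nabla f|^p$.
\end{proof}

\subsection{The iteration}

Set $N_0=p+p/\nu$ and $K=c_2\,p'e^p$, with $c_2$ from Lemma \ref{cacc}.

\begin{lemma}\label{mv}
Let $B$ satisfy \eqref{FK} and put $Q=B\times[0,T]$. Let $\eta:Q\to[0,1]$ be a compactly supported Lipschitz function with $\eta(0)u_0=0$. Suppose that $N\ge N_0$ and $L>0$ satisfy
\begin{equation}\label{condL}
N|\partial_t\eta|+N^p|\nabla\eta|^p\le L\qquad\text{a.e.\ in }Q.
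\end{equation}
Then
\begin{equation}\label{mvineq}
\|u(T)\,\eta(T)^N\|_{L^\infty(B)}\le CF^{1/\nu}L^{1+1/\nu}\,e^{KLT-N}\int_Qu .
\end{equation}
The constant $C=C(p,\nu)$ does not depend on $N$.
\end{lemma}

\begin{proof}
Put
\[
w=u\,\eta^Ne^{-KLt},\qquad H=F^{1/\nu}L^{1+1/\nu},\qquad\lambda_k=p'(1+\nu)^k,
\]
and define
\[
J_0=H\int_{\{0<\eta<1/e\}}w^{\lambda_0}\eta^{-N_0},\qquad
J_k=H\int_{\{\eta>0\}}w^{\lambda_k}\eta^{-N_0}\quad(k\ge1).
\]
These integrals over subsets of $Q$ are finite, since $u$ is bounded and $N\ge N_0$. Note the smaller domain in $J_0$.

Fix $k\ge0$, write $\lambda=\lambda_k$, and define $\phi\ge0$ by
\[
\phi^p=\eta^{N\lambda-p/\nu}e^{-\lambda KLt}.
\]
As $N\lambda-p/\nu\ge p$, the function $\phi$ is Lipschitz, and Lemma \ref{cacc} applies to its extension by zero. On $\{\eta>0\}$ the function $f=u^{\lambda/p}\phi$ satisfies $f^p=w^\lambda\eta^{-p/\nu}$. By the choice of $N_0$,
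\begin{equation}\label{powers}
f^p\eta^{-p}=w^{\lambda_k}\eta^{-N_0},\qquad f^{p(1+\nu)}=w^{\lambda_{k+1}}\eta^{-N_0}.
\end{equation}
The derivatives of $\phi$ vanish almost everywhere on $\{\eta=0\}$. On $\{\eta>0\}$ we have
\[
\partial_t(\phi^p)\le\lambda\big(N|\partial_t\eta|\,\eta^{-1}-KL\big)\phi^p,\qquad
|\nabla\phi|\le\lambda N|\nabla\eta|\,\eta^{-1}\phi .
\]
Using (\ref{condL}), $\eta^{-1}\le\eta^{-p}$ and $\lambda\le c_2\lambda^2$, we obtain
\begin{equation}\label{key}
\big(\partial_t(\phi^p)+c_2\lambda^{2-p}|\nabla\phi|^p\big)u^\lambda\le L\big(c_2\lambda^2\eta^{-p}-\lambda K\big)f^p .
\end{equation}
For $k=0$ the bracket on the right equals $c_2\lambda^2(\eta^{-p}-e^p)$, which is non-positive where $\eta\ge1/e$. Hence, for every $k\ge0$ including $k=0$, inequality (\ref{caccineq}) together with (\ref{powers}) and (\ref{key}) gives
\[
\int_Bf^p(\tau)+c_1\lambda^{2-p}\int_0^\tau\!\!\int_B|\nabla f|^p\le c_2\lambda^2\frac LH\,J_k\qquad(0<\tau\le T).
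\]
Apply Lemma \ref{moser} to $f(t)$ and integrate in $t$. Since $H^\nu=FL^{1+\nu}$, this yields
\[
J_{k+1}=H\int_Qf^{p(1+\nu)}\le CHF\lambda_k^{p-2}\Big(\lambda_k^2\frac LH\,J_k\Big)^{1+\nu}=C\lambda_k^{p+2\nu}J_k^{1+\nu},
\]
that is,
\[
J_{k+1}^{1/\lambda_{k+1}}\le\big(C\lambda_k^{p+2\nu}\big)^{1/\lambda_{k+1}}J_k^{1/\lambda_k}.
\]
The product of the factors $(C\lambda_k^{p+2\nu})^{1/\lambda_{k+1}}$ converges, because $\lambda_k$ grows geometrically. For $k\ge1$ we also have $J_k\ge H\int_Qw^{\lambda_k}$. Therefore
\[
W:=\|w\|_{L^\infty(Q)}\le\liminf_{k\to\infty}J_k^{1/\lambda_k}\le CJ_0^{1/p'}.
\]

On the domain of $J_0$ we have $w\eta^{-N_0}\le u\eta^{N-N_0}\le e^{N_0-N}u$. Consequently
\[
W^{p'}\le CJ_0\le C\,W^{p'-1}He^{N_0-N}\int_Qu .
\]
As $W$ is finite, it follows that $W\le CHe^{-N}\int_Qu$. Finally, $w\in C([0,T];L^1(B))$, so $\|w(T)\|_{L^\infty(B)}\le W$. This is (\ref{mvineq}).
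\end{proof}

\section{Sub-Gaussian upper bounds}\label{secgauss}

It remains to choose $\eta$ and $N$. The following is Lemma \ref{mainlem}.

\begin{lemma}\label{oneball}
For $x\in M$ and $T>0$ put
\[
r=\max\big(T^{1/p},d(x,A)\big),\qquad D=\big(r/T^{1/p}\big)^{p'}.
\]
If $B=B(x,r)$ satisfies \eqref{FK}, then
\begin{equation}\label{oneballineq}
\|u(T)\|_{L^\infty(B(x,r/2))}\le C\Big(\frac FT\Big)^{1/\nu}\|u_0\|_{L^1(M)}\,e^{-cD}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\chi=\min\big(1,(3-4d(x,\cdot)/r)_+\big)$ has compact support in $B$, equals $1$ on $B(x,r/2)$ and satisfies $|\nabla\chi|\le4/r$. By Lemma \ref{mass}, $\int_Qu\le T\|u_0\|_{L^1(M)}$. So if $\eta,N,L$ are as in Lemma \ref{mv} and $\eta(T)=\chi$, then
\[
\|u(T)\|_{L^\infty(B(x,r/2))}\le C\Big(\frac FT\Big)^{1/\nu}\|u_0\|_{L^1(M)}\,E,\qquad E=(LT)^{1+1/\nu}e^{KLT-N}.
\]
Define $\varepsilon=\varepsilon(p)\in(0,1)$ by $4^p\varepsilon^{p-1}=1/(2K)$. We show that one can achieve $E\le Ce^{-\varepsilon D/4}$, which proves (\ref{oneballineq}) with $c=\varepsilon/4$.

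Suppose first that $\varepsilon D\ge N_0$. Then $D>1$, so $r=d(x,A)$ and $u_0=0$ in $B$. Take
\[
\eta=\chi,\qquad N=\varepsilon D,\qquad L=(4N/r)^p .
\]
Since $T/r^p=D^{1-p}$, we have $LT=4^p\varepsilon^{p-1}N=N/(2K)$. Hence
\[
E\le N^{1+1/\nu}e^{-N/2}\le Ce^{-\varepsilon D/4}.
\]

Suppose now that $\varepsilon D<N_0$. Take
\[
\eta=\frac tT\,\chi,\qquad N=N_0,\qquad L=\frac{N_0+(4N_0)^p}T .
\]
Then $\eta(0)=0$, and (\ref{condL}) holds because $r^p\ge T$. Here $E$ depends only on $p$ and $\nu$, and $e^{-\varepsilon D/4}\ge e^{-N_0/4}$. So again $E\le Ce^{-\varepsilon D/4}$.
\end{proof}

We can now prove Theorem \ref{main1}, with its dependence on $\iota$ made explicit.

\begin{theorem}\label{thmFK}
Suppose that $M$ satisfies the relative Faber--Krahn inequality with constants $\iota,\nu$. For all $x\in M$ and $T>0$,
\[
\|u(T)\|_{L^\infty(B(x,\frac12T^{1/p}))}\le
\frac{C\|u_0\|_{L^1(M)}}{\iota\,\mu(B(x,T^{1/p}))}
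\exp\left(-c\Big(\frac{d(x,A)}{T^{1/p}}\Big)^{\frac p{p-1}}\right),
\]
where $c=c(p)>0$ and $C=C(p,\nu)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{oneball} with $F$ from (\ref{relFK}). Since $r\ge T^{1/p}$,
\[
\Big(\frac FT\Big)^{1/\nu}=\frac{D^{(p-1)/\nu}}{\iota\,\mu(B(x,r))}\le\frac{D^{(p-1)/\nu}}{\iota\,\mu(B(x,T^{1/p}))}.
\]
The claim follows from $D^{(p-1)/\nu}e^{-cD}\le Ce^{-cD/2}$ and $r\ge d(x,A)$.
\end{proof}

Theorem \ref{main2} is contained in our last statement.

\begin{theorem}\label{thmSob}
Suppose that $M$ satisfies the uniform Sobolev inequality \eqref{Sob}, and put $\nu=1-1/\kappa$. For all $x\in M$ and $T>0$,
\[
\|u(T)\|_{L^\infty(B(x,\frac12T^{1/p}))}\le
\frac{CS^{1/\nu}\|u_0\|_{L^1(M)}}{T^{1/\nu}}
\exp\left(-c\Big(\frac{d(x,A)}{T^{1/p}}\Big)^{\frac p{p-1}}\right),
\]
where $c=c(p)>0$ and $C=C(p,\nu)$. If $n>p$ or $T\ge1$, then $T^{1/\nu}$ may be replaced by $T^{n/p}$.
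\end{theorem}

\begin{proof}
Apply Lemma \ref{oneball} with $F=S$. If $n>p$, then $1/\nu=n/p$. If $n\le p$, then $1/\nu>1\ge n/p$, so $T^{1/\nu}\ge T^{n/p}$ for $T\ge1$.
\end{proof}

\end{document}
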